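# The Signaling Cost of Interference Management in Small Cell Networks: Fundamental Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributed power control is meant to save signaling, but it has not been known how much signaling a given network performance requires. This paper determines that tradeoff for a two-tier network with $M$ small cells, $N$ channels and quality of service (QoS) constraints on the macrocell. We first consider all equilibrium schemes, with arbitrary utilities, prices and penalties, and all deterministic protocols. With $b$ bits of signaling per user, the best fraction of the globally optimal sum rate that they can guarantee is $b/M$, up to a doubly logarithmic factor. Static clustering attains this limit. The converse holds even if the base stations also know their outgoing channels up to an arbitrarily small fixed mean square error. We then show that randomization changes the limit. When the interference-to-noise ratios are bounded, one round of sampled reports with $O(\log M)$ bits per user comes within any fixed rate per user of the global optimum, whereas equilibrium schemes need $\Omega(M)$ bits per user. Without this bound, randomized protocols obey a square-root law on one channel. For any number of channels, they need $M/\mathrm{polylog}\,M$ bits per user to guarantee a constant fraction, even under exact reciprocity. All converses hold for unlimited computing power.

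## I. Introduction

In a small cell network, many small cell base stations (SBSs) reuse the spectrum of a macrocell base station (MBS). A good power allocation depends on about $M^2N$ channel gains. Each base station (BS) observes only a small share of them, and the backhaul over which they could be pooled has limited capacity.

Many distributed methods have been designed around this restriction, including iterative water-filling [1], interference pricing [2] and the WMMSE algorithm [3]. Wang, Guan, Huang, Schober and You [4] placed the game-based and the network utility maximization (NUM) designs in one generalized Nash equilibrium problem (GNEP) framework. Their game design broadcasts one price per channel. Their NUM design exchanges about $M^2N$ numbers per iteration and reaches a stationary point of the sum rate. From these two designs and from simulations, they infer a fundamental tradeoff between signaling overhead and network performance.

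A comparison of algorithms cannot locate this tradeoff, since a better game might be nearly optimal with only a few prices. The NP-hardness of sum rate maximization [5] does not exclude that possibility, because it concerns computation rather than communication. The local view theory of Aggarwal, Avestimehr and Sabharwal [6] does provide converses, but it measures knowledge in hops rather than in bits. To our knowledge, no general converse on the number of signaling bits was available.

We follow [6] in measuring a scheme by the fraction of the centralized optimum that it guarantees. The contributions are as follows.

- **A linear law.** The best guarantee of an equilibrium scheme or deterministic protocol with $b$ bits per user is $b/M$, up to a doubly logarithmic factor (Theorem 1). A constant guarantee therefore costs a constant number of bits for every channel gain in the network.
- **An exponential saving by sampling.** Under bounded interference, $O(\log M)$ bits of randomly sampled channel state information (CSI) per user give the global optimum to within $\epsilon$ per user (Theorem 2). Equilibrium schemes need $\Omega(M)$ bits per user for the same task (Corollary 1).
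- **Limits of randomization.** Under arbitrary interference, randomized protocols guarantee about $\sqrt{b/M}$, which is optimal up to logarithmic factors for $N=1$. For every $N$, a constant guarantee needs $M/\mathrm{polylog}\,M$ bits per user, even under exact reciprocity (Theorem 3).

Our view of a price equilibrium as a nondeterministic communication protocol is that of Nisan and Segal [7]. The closest technical work concerns cliques and independent sets. Halldórsson, Sun, Szegedy and Wang [8] found a square-root tradeoff when the edges of a graph are split between two parties. Diddapur [9] proved deterministic one-pass streaming bounds. These results do not transfer to our setting, where a BS knows all of its incoming links. For such vertex partitions, two-party arguments stop at the ratio $1/2$. Efron, Grossman and Khoury [10] pointed this out and used more parties to treat the ratios $1/2+\epsilon$ and $3/4+\epsilon$ in the CONGEST model. Multiparty bounds are also known for vertex-arrival streams [11] and for detecting planted structures [12].

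The hard networks in Theorem 3 build on the clique packings of [8], [11] and the grouping of vertices in [10]. They are analyzed with the information complexity method [13], [14]. Theorem 2 uses importance sampling as in graph sparsification [15]. Theorem 1 rests on a different argument, which refines Marton's coupling [16] to assemble a network that no BS can distinguish from a poor one.

Section II defines the model. Section III treats equilibrium schemes, Section IV treats randomized protocols, and Section V concludes. The longer proofs are in the Appendix.

*Notation:* $\log$ is the natural logarithm, and $[x]_+\triangleq\max(x,0)$. The letters $c$ and $C$ denote positive universal constants that may change between occurrences. $H(\cdot)$, $I(\cdot;\cdot)$ and $D(\cdot\|\cdot)$ denote entropy, mutual information and relative entropy, in nats.

## II. Problem Statement

### A. System Model

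We use the network of [4]. BS $0$ is the MBS and BSs $1,\dots,M$ are the SBSs, with $M\ge2$. On each of $N$ channels, the MBS serves one macrocell user (MUE) and each SBS serves one small cell user (SUE). Let $h_{ji}(n)$ be the gain from BS $j$ to the user of BS $i$ on channel $n$, and let $\sigma_i(n)$ be the noise power.

BS $i$ has a total power budget $p_i^{\rm sum}$ and peak budgets $p_{i,n}^{\rm peak}$. With $p_{i,n}^{\max}\triangleq\min\{p_i^{\rm sum},p_{i,n}^{\rm peak}\}$, define the normalized powers and gains
$$
x_i(n)\triangleq \frac{p_i(n)}{p_{i,n}^{\max}}\in[0,1],\qquad a_{ji}(n)\triangleq \frac{h_{ji}(n)\,p_{j,n}^{\max}}{\sigma_i(n)} .
$$
The rates are
$$
R_{i,n}(\mathbf x)=\log\Big(1+\frac{a_{ii}(n)x_i(n)}{1+\sum_{j\ne i}a_{ji}(n)x_j(n)}\Big).
$$
Write $R_0$ for the total rate of the MUEs and $R$ for the total rate of all users. The feasible set $\mathcal S$ is defined by the power budgets and the QoS constraints $R_{0,n}(\mathbf x)\ge\gamma_n$, and it is assumed nonempty. The NUM problem is
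$$
\mathcal P:\qquad R^\star\triangleq\max_{\mathbf x\in\mathcal S}R(\mathbf x).
$$
Lowering SBS powers always preserves feasibility.

The gains are arbitrary within a dynamic range $\Gamma\ge1$, i.e., $1/\Gamma\le a_{ii}(n)\le\Gamma$ and $0\le a_{ji}(n)\le\Gamma$. We put
$$
\ell\triangleq\log_2\log_2(4MN\Gamma).
$$

### B. Problem Formulation

The budgets, the thresholds and $\Gamma$ are public. The private knowledge of a BS is called its *view*. We consider two cases.

- *Incoming CSI:* BS $i$ knows $a_{ji}(n)$ exactly for all $j$ and $n$. In particular, the MBS knows $\mathcal S$.
- *$\delta$-reciprocal CSI:* BS $i$ also has estimates $\hat a_{ij}(n)$ of its outgoing cross gains. The errors are arbitrary subject to $\sum(\hat a-a)^2\le\delta\sum a^2$, where both sums run over all cross links of the network. Exact reciprocity is the case $\delta=0$.

An *instance* is a network together with its estimates, if any.

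**Definition 1.** An *equilibrium scheme with $b$ bits per user* has at most $2^{bMN}$ public states. Each state specifies the SBS powers, and the MBS chooses its powers from the state and its view. Each BS accepts or rejects a state according to its view. A state accepted by every BS is an *equilibrium*. The scheme has *guarantee* $\eta$ if every instance has an equilibrium, and every equilibrium is feasible with $R\ge\eta R^\star$.

This definition covers pricing games implemented in finite precision. The state lists the powers and prices. A BS accepts if its power is a best response and the prices for which it is responsible are correct, within the chosen tolerance. The definition also covers every deterministic protocol that sends at most $bMN$ bits. There the state is the transcript, and each BS checks its own messages.

**Definition 2.** In a *randomized protocol with $b$ bits per user*, the BSs share random coins and broadcast at most $bMN$ bits in total, over any number of rounds. The coins and the transcript determine the SBS powers, and the MBS chooses its own. The protocol has *guarantee* $\eta$ if, on every instance, its output is feasible and satisfies $R\ge\eta R^\star$ with probability at least $2/3$.

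Our converses use only *test networks*. In these, the peak budgets, noise powers and direct gains equal $1$, and the total budgets equal $N$. There is no interference between the two tiers, and $\gamma_n=\log2$. Thus every user has rate below $1$, and the view of the MBS is fixed.

In a test network, the *tag* of an SUE is $\lceil MR_{i,n}\rceil\in\{0,\dots,M\}$. It depends only on the state and the view of SBS $i$. If $b\ge\log_2M$, then
$$
\text{the state and all tags together take at most } 2^{3bMN}\text{ values.}\tag{1}
$$

Allowing the SBSs to choose their powers privately would change only the constants in the converses. In a test network, they could round their powers down to multiples of $1/M$ and announce them. This costs $O(\log M)$ bits per user and at most $N$ in sum rate.

## III. Signaling Limit of Equilibrium Schemes

The main result is the following linear law.

**Theorem 1.**

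1. *If $C\ell\le b\le\ell M$, a deterministic protocol with $b$ bits per user and incoming CSI has guarantee $c\,b/(\ell M)$.*
2. *If $b\ge\log_2M$ and $0<\delta\le1$, every equilibrium scheme with $b$ bits per user and $\delta$-reciprocal CSI has guarantee at most $C\delta^{-2}\,b/M$.*

A scheme for incoming CSI can ignore the estimates, so its guarantee is at most $Cb/M$. For fixed $\delta$, a pricing game with a fixed number of $O(\log M)$-bit powers and prices per user has price of anarchy $\Omega(M/\log M)$, however its utilities are designed. We prove the two parts in turn.

### A. Achievability by Clustering

Say that a set $\mathcal U$ of SUEs is *reported* if the MBS has received the following numbers for each member: its direct gain, its gain from the MBS, and its gains from the SBSs that serve other members on the same channel.

**Lemma 1.** *There is a feasible $\mathbf x^\circ$ with $R(\mathbf x^\circ)\ge R^\star/4$ for which the following holds. If $\mathcal U$ is reported with $O(\ell)$ bits per gain, the MBS can compute a feasible allocation together with a lower bound on its sum rate that is at least*
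$$
\frac16\Big(R_0(\mathbf x^\circ)+\sum_{(i,n)\in\mathcal U}R_{i,n}(\mathbf x^\circ)\Big).
$$
*The SBS powers of this allocation can be announced with $O(\ell)$ bits per user.*

*Proof:* See Appendix B. ∎

Split the SBSs into $\lceil M/w\rceil$ fixed clusters of size at most $w=\lfloor b/(C\ell)\rfloor$. Report the SUEs of each cluster, and let the MBS announce the allocation with the largest lower bound. This uses $O((w+2)\ell)$ bits per user, which is at most $b$ for large $C$. Some cluster carries at least a fraction $w/(2M)$ of the SUE rate at $\mathbf x^\circ$. The guarantee is therefore at least $w/(48M)$, which proves part 1. The scheme is a form of the subgraph scheduling in [6].

### B. Converse

The first step shows that a random network with weak cross gains has a low optimal sum rate.

**Lemma 2.** *Let $b\ge\log_2M$. Consider the test network with SBS cross gains $a_{ji}(n)=X_{ji}(n)/b$, where the $X_{ji}(n)$ are independent fair bits. Then $\mathbb E R^\star\le27bN$.*

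*Proof:* See Appendix C. ∎

A scheme with few states must use one state for many of these poor networks, so the BSs accept that state on many different views. We will choose one accepted view for each BS so that together they form a very good network. The next lemma makes this choice possible.

**Lemma 3.** *Let $\mathcal A=\{0,1\}^2$, and let $\nu$ be a distribution on $\mathcal A^K$ with relative entropy $\kappa$ from the uniform distribution. Let $(T_e,W_e)\in\mathcal A\times\{0,1\}$, $e=1,\dots,K$, be independent pairs. Suppose that $T_e$ is uniform, $\Pr(W_e=1)\le1/8$, and $W_e=1$ implies $T_e=(0,0)$. Then they can be coupled with $V\sim\nu$ so that*
$$
\mathbb E\,|\{e:V_e\ne T_e\}|\le\sqrt{K\kappa/2},\qquad
\mathbb E\,|\{e:V_e\ne T_e,\ W_e=1\}|\le\kappa .
$$

*Proof:* See Appendix D. ∎

The first bound is Marton's inequality [16], and it will control the estimation error. The second bound is linear in $\kappa$, and it is the source of the linear law.

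**Proposition 1.** *There are universal constants $c_0,c_1>0$ such that the following holds for $0<\delta\le1$ and $\log_2M\le b\le c_1\delta^2M$. Suppose that a scheme with $b$ bits per user and $\delta$-reciprocal CSI has an equilibrium on every test instance with cross gains in $\{0,1/b\}$. Then one of these instances has*
$$
R^\star\ge c_0MN
$$
*and an equilibrium with $R\le56bN$.*

*Proof:* See Appendix E. ∎

Proposition 1 gives $\eta\le56b/(c_0M)$ for $b\le c_1\delta^2M$. For larger $b$, part 2 of Theorem 1 follows from $\eta\le1$. This completes the proof of Theorem 1.

## IV. Signaling Limit of Randomized Protocols

### A. Networks with Bounded Interference

The networks in Proposition 1 have a signal-to-noise ratio of $0$ dB and a total interference-to-noise ratio (INR) of at most $M/b$. We now show that networks with bounded INR become easy once a very small probability of failure is allowed.

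Let $d$ be a known bound such that $\sum_{j\ne i}\min\{1,a_{ji}(n)\}\le d$ for every SUE. Thus $d$ is an effective number of interferers, and any bound on the total INR can serve as $d$.

**Theorem 2.** *Let $0<\epsilon\le1/8$ and $\Lambda=\log(2\Gamma/\epsilon)$. There is a protocol for incoming CSI, with one round of reports and one announcement, that uses*
$$
b=O\big((1+d)\,\epsilon^{-3}\Lambda^2(\Lambda+\log M)\big)
$$
*bits per user. Its output is always feasible, and it satisfies $R\ge R^\star-\epsilon MN$ with probability at least $1-2^{-MN}$.*

*Proof:* The protocol is Algorithm 1, run with $\epsilon$ divided by a constant. See Appendix F. ∎

**Algorithm 1: Sampled Interference Reports for $\mathcal P$**

1. Set $\lambda=C\Lambda^2/\epsilon^3$.
2. For each SUE $(i,n)$, SBS $i$ samples every other SBS $j$ independently with probability $q_{ji}(n)=\min\{1,\lambda a_{ji}(n)\}$.
3. SBS $i$ reports $a_{ii}(n)$, $a_{0i}(n)$, and the index and weight $a_{ji}(n)/q_{ji}(n)$ of each sampled SBS. All values are rounded down to multiples of $\epsilon/\lambda$.
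4. If the number of samples exceeds $6\lambda(1+d)MN$, reporting stops and only the MBS transmits.
5. Otherwise, the MBS treats the weights as gains and sets the unsampled gains to zero. It maximizes the resulting sum rate over the points of $\mathcal S$ whose SBS powers are multiples of $\epsilon/\Gamma$, and announces these powers.

**Corollary 1.** *For each $\delta\in(0,1]$ there is $\beta>0$ such that the following holds for networks with $\Gamma=1$, total INR at most $1/\beta$, and large $M$. For every fixed $\epsilon>0$, a randomized protocol with $O(\log M)$ bits per user loses at most $\epsilon MN$ in sum rate, except with probability $2^{-MN}$. In contrast, every scheme that always has an equilibrium and uses at most $\beta M$ bits per user loses at least $c_0MN/2$ at some equilibrium of some instance, even with $\delta$-reciprocal CSI.*

*Proof:* Take $\beta=\min\{c_1\delta^2,c_0/112\}$. Apply Theorem 2 with $d=1/\beta$ and Proposition 1 with $b=\beta M$. ∎

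### B. Networks with Arbitrary Interference

When a user can have many strong interferers, randomization still improves on the linear law. It no longer gives a constant guarantee cheaply.

**Theorem 3.** *Let $b\le M$, and consider randomized protocols with $b$ bits per user.*

1. *If $b\ge C\ell$, a protocol with incoming CSI has guarantee $c\sqrt{b/(\ell M)}$.*
2. *If $b\ge\log_2M$, every protocol with incoming CSI has guarantee at most $C(b/M)^{1/2}\log M$ for $N=1$, and at most $C(b/M)^{1/3}\log M$ for every $N$.*
3. *If $b\ge\log_2M$, every protocol with exact reciprocity has guarantee at most $C(b/M)^{1/6}\log^3M$ for every $N$.*

*Proof:* See Appendix H. ∎

Both converses hide a large set of noninterfering cells among many candidate sets. We isolate their common structure.

A *gadget* with parameters $(m,\theta,k,s)$, where $k\ge1$, consists of:

- a partition of the SBSs into groups;
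- candidate sets $S_1,\dots,S_m$ of SBSs, with $s\le|S_v|\le4s$;
- one bit $Y_{g,v}$ for each group $g$ that meets $S_v$.

The bits determine a one-channel test network with cross gains in $\{0,1\}$, subject to three conditions.

- **G1:** The view of an SBS depends only on the bits of its group.
- **G2:** Setting all bits of candidate $v$ to one changes only gains into $S_v$, and makes all cross gains within $S_v$ zero.
- **G3:** If the bits are independent Bernoulli$(\theta)$ variables, the maximum sum rate of the SUEs is at most $k$ with probability at least $1-1/M$.

**Proposition 2.** *Suppose that such a gadget exists. Let $b\ge\log_2M$ and $\psi=bM/(\theta m)$. Every randomized protocol with $b$ bits per user has guarantee at most $C(k/s+\psi)$. If $N=1$, $M\ge25$ and $\psi\le1/300$, its guarantee is at most $Ck/s$.*

*Proof:* See Appendix G. ∎

## V. Conclusions and Extensions

We have determined the tradeoff between signaling and performance for equilibrium-based and deterministic interference management. It is linear, and no design of utilities or prices improves on static clustering by more than a doubly logarithmic factor. Random sampling reduces the overhead exponentially when the interference is bounded. When it is not, a constant guarantee costs nearly as much signaling as collecting all CSI, even with randomization.

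The converses are worst-case scaling laws with large, unoptimized constants. They do not exclude cheaper schemes for a particular geometry or fading distribution. The achievability results concern signaling only, since the MBS still has to solve a nonconvex problem.

Two gaps remain. For randomized protocols with many channels, the exponent of $b/M$ is only shown to lie between $1/3$ and $1/2$. Under exact reciprocity, our converse covers protocols but not general equilibrium schemes, and its exponent $1/6$ is not known to be tight.

## Appendix

### A. Auxiliary Results

We use the Chernoff, Hoeffding, Bernstein and Pinsker inequalities in their standard forms. We also use Shearer's inequality [17]: if every coordinate of a random vector $X$ lies in exactly two of the subvectors $V_1,\dots,V_M$, then $\sum_iH(V_i)\ge2H(X)$.

Let $h^2(P,Q)\triangleq\sum_\pi(\sqrt{P(\pi)}-\sqrt{Q(\pi)})^2$. For every event $E$,
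$$
h^2(P,Q)\le D(P\|Q),\qquad P(E)\le2Q(E)+2h^2(P,Q).\tag{2}
$$
The next lemma is due to Jayram [14]. We include his argument.

**Lemma 4.** *Let $t$ parties with independent inputs run a deterministic protocol, and let each party have two possible input distributions. Let $P_A$ be the law of the transcript when exactly the parties in $A$ use their second distribution. Then*
$$
h^2(P_{\{1,\dots,t\}},P_\emptyset)\le4\sum_{g=1}^t h^2(P_{\{g\}},P_\emptyset).
$$

*Proof:* The inputs that lead to a given transcript form a product set. Hence $P_AP_B=P_\emptyset P_{A\cup B}$ pointwise for disjoint $A$ and $B$. For the vectors $u_A=\sqrt{P_A}-\sqrt{P_\emptyset}$, this gives $\|u_{A\cup B}\|^2=\|u_A-u_B\|^2$.

For $2^r$ disjoint sets $A_i$, we have
$$
\sum_{i<j}\|u_{A_i}-u_{A_j}\|^2\le2^r\sum_i\|u_{A_i}\|^2 .
$$
A random perfect matching contains each pair with probability $1/(2^r-1)$. So the sets can be merged in pairs while multiplying $\sum_i\|u_{A_i}\|^2$ by at most $(1-2^{-r})^{-1}$. Start from the singletons, padded with empty sets, and use $\prod_{r\ge1}(1-2^{-r})^{-1}<4$. ∎

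In a one-channel test network with cross gains in $\{0,1\}$, say that $i$ *hears* $j$ if $a_{ji}=1$. A *chain* is a sequence of distinct SBSs in which no member hears an earlier one. The following is a weighted form of the Caro–Wei argument [18].

**Lemma 5.** *The sum rate of the SUEs is at most the length of the longest chain.*

*Proof:* Give each active SBS an independent exponential clock of rate $x_i$. SBS $i$ rings before all SBSs that it hears with probability $x_i/(x_i+\sum_{j\ne i}a_{ji}x_j)$. This is at least its rate, because $x_i\le1$ and $\log(1+y)\le y$. The SBSs for which this happens, listed in order of ringing, form a chain. Take expectations. ∎

### B. Proof of Lemma 1

Start from a feasible point and switch off all SBSs. Raise the MBS powers until its total budget is tight or all $x_0(n)=1$. In either case $\sum_nx_0(n)\ge1$, so $R^\star\ge\log(1+1/\Gamma)\ge1/(2\Gamma)$.

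At an optimal point, the SUEs with $x_i(n)<1/(4MN\Gamma^2)$ contribute at most $1/(4\Gamma)\le R^\star/2$. Switch them off, and round the other SBS powers down to powers of two. Every remaining user keeps at least half of its rate. The result $\mathbf x^\circ$ is feasible and satisfies $R(\mathbf x^\circ)\ge R^\star/4$. Its SBS powers lie on a fixed grid of $O(\log(4MN\Gamma))$ values.

In the reports, round each direct gain down to a power of two. Replace each cross gain $a$ by the least power of two that is at least $\max\{a,1/M\}$. Each number then takes $O(\ell)$ bits. A rounded cross gain is at most $2a+2/M$, so interference plus noise grows by a factor of at most $3$. For allocations that use no SUE outside $\mathcal U$, each estimated rate thus lies between one sixth of the true rate and the true rate.

The MBS knows $\mathcal S$ and the MUE rates exactly. It maximizes the estimated sum rate over the feasible grid allocations that use no SUE outside $\mathcal U$. One of these is $\mathbf x^\circ$ with the other SUEs switched off, which gives the stated bound.

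### C. Proof of Lemma 2

Fix a channel. For nonempty sets $A,B$ of SBSs, let $P\ge|A||B|-|B|$ be the number of pairs $(j,i)\in A\times B$ with $j\ne i$. By Hoeffding's inequality, the sum of $X_{ji}$ over these pairs is below $P/4-z$ with probability at most
$$
\exp\big(-2(P/4+z)^2/P\big)\le e^{-2z}.
$$
If $P=0$, the event is impossible. Take $z=(|A|+|B|)\log M$. The union bound over all $A,B$ is at most $((1+M^{-2})^M-1)^2\le4/M^2$.

Since $\log M+1/4\le b$, outside this exceptional event all indicator vectors $\mathbf x,\mathbf y$ satisfy
$$
\sum_i\sum_{j\ne i}x_jX_{ji}y_i\ \ge\ \tfrac14\|\mathbf x\|_1\|\mathbf y\|_1-b(\|\mathbf x\|_1+\|\mathbf y\|_1).\tag{3}
$$
Both sides are affine in each coordinate, so (3) holds for all $\mathbf x,\mathbf y\in[0,1]^M$.

Take any power vector with $\xi=\|\mathbf x\|_1>0$. Put $y_i=x_i$ if $\sum_{j\ne i}X_{ji}x_j\le\xi/8$, and $y_i=0$ otherwise. Then (3) gives
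$$
\|\mathbf y\|_1\,\xi/8\ \ge\ \|\mathbf y\|_1\,\xi/4-2b\xi ,
$$
so $\|\mathbf y\|_1\le16b$. The users of the first kind therefore have total rate at most $16b$. The others have interference above $\xi/(8b)$, so their total rate is at most $8b$.

Adding the exceptional event and the MUE, the expected optimum per channel is at most $24b+4/M+1\le27b$.

### D. Proof of Lemma 3

Generate $V_1,V_2,\dots$ in order. At step $e$, let $\nu_e$ be the conditional law under $\nu$ of coordinate $e$ given $V_1,\dots,V_{e-1}$. Let $\tau_e$ be its total variation distance from the uniform law. The pair $(T_e,W_e)$ is independent of the past.

Draw $V_e\sim\nu_e$ by a maximal coupling with $T_e$, so that $V_e=T_e=\alpha$ has probability $\min\{\nu_e(\alpha),1/4\}$ for every $\alpha$. For $\alpha=(0,0)$, place as much of this agreement event as possible inside $\{W_e=1\}$.

Given the past, $V_e\ne T_e$ then has probability $\tau_e$. Since $\nu_e(0,0)\ge1/4-\tau_e$, the event $\{V_e\ne T_e,W_e=1\}$ has probability at most
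$$
[\tau_e-1/8]_+\le2\tau_e^2 .
$$
Pinsker's inequality and the chain rule give $\sum_e\mathbb E[2\tau_e^2]\le\kappa$. This proves the second bound, and the first follows by the Cauchy–Schwarz inequality.

### E. Proof of Proposition 1

Take $c_1=1/400^2$. Since $b\ge1$, the hypothesis implies $M\ge400^2$.

*Step 1: A state shared by many poor networks.* By Lemma 2, at least half of the arrays $X$ have $R^\star\le54bN$. For each of them, give the BSs exact estimates and choose an equilibrium. By (1), there is a set $\mathcal X$ of these arrays, of density at least $2^{-4bMN}$, with the same chosen state $\pi$ and the same tags.

The view of SBS $i$ is
$$
V_i=\big(X_{ji}(n),X_{ij}(n)\big)_{j\ne i,\,n}\in\mathcal A^K,\qquad K=(M-1)N.
$$
Let $\nu_i$ be its law when $X$ is uniform on $\mathcal X$, and let $\kappa_i$ be the relative entropy of $\nu_i$ from the uniform law. Each bit lies in exactly two views, so Shearer's inequality gives
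$$
\sum_i\kappa_i\le2\cdot4bMN\log2\le6bMN.\tag{4}
$$

Consider any test instance in which the view of every SBS $i$ lies in the support of $\nu_i$. Every BS accepts $\pi$, and the tags are those of $\mathcal X$. Hence $\pi$ is an equilibrium of this instance, with
$$
R\le54bN+N+N\le56bN.\tag{5}
$$
The two extra terms account for the rounding in the tags and for the MUEs.

*Step 2: A target network.* Draw independent uniform labels $z_i(n)\in\{0,\dots,7\}$, and put $S_n=\{i:z_i(n)=0\}$. Set $T_{ji}(n)=1$ if $z_j(n)-z_i(n)\equiv1$ or $2\pmod4$, and $T_{ji}(n)=0$ otherwise. The residues $0,1,2,3$ give
$$
(T_{ji}(n),T_{ij}(n))=(0,0),\ (1,0),\ (1,1),\ (0,1),
$$
respectively. Given the labels of SBS $i$, these pairs are therefore independent and uniform over $(j,n)$.

Mark $(j,n)$ if both $i$ and $j$ lie in $S_n$. A mark has conditional probability at most $1/8$ and forces the pair $(0,0)$. Lemma 3, applied conditionally on the labels of SBS $i$, gives a random view $V_i'\sim\nu_i$ coupled with the labels. Draw $V_1',\dots,V_M'$ independently given all labels.

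Let $F$ be the total number of coordinates at which these views differ from their targets, and let $G$ count the marked ones among them. Let $L=M(M-1)N$ be the number of cross links between small cells. By Lemma 3 and (4),
$$
\mathbb EF\le\sum_i\sqrt{K\kappa_i/2}\le L\sqrt{6b/M},\qquad \mathbb EG\le6bMN .
$$

Consider the four conditions
$$
F\le25L\sqrt{b/M},\qquad G\le60bMN,\qquad \sum_n|S_n|\ge MN/16,\qquad \sum_{j\ne i,\,n}T_{ji}(n)\ge L/4 .
$$
By Markov's inequality, each of the first two fails with probability at most $0.1$. By Chebyshev's inequality, the third fails with probability at most $28/(MN)\le0.1$. The expected number of zeros of $T$ is $L/2$, so the fourth fails with probability at most $2/3$. These probabilities sum to less than one. Fix an outcome for which all four conditions hold.

*Step 3: The instance.* Use the first components of $V_i'$, divided by $b$, as the true incoming gains of SBS $i$. Use the second components, divided by $b$, as its estimates of the outgoing gains.

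By the choice of $c_1$, we have $F\le\delta L/16$. An estimate can be wrong only if the view at one end of the link differs from its target there. So at most $2F\le\delta L/8$ estimates are wrong, each by $1/b$. At least $L/4-F\ge L/8$ true cross gains equal $1/b$. The estimates are therefore admissible, and (5) applies to this instance.

Finally, on each channel $n$, switch on exactly the SBSs in $S_n$ at full power. At least $MN/16$ SUEs are active. Their interference powers sum to at most $G/b\le60MN$, so their average interference is at most $960$. The function $y\mapsto\log(1+1/(1+y))$ is convex and decreasing. Jensen's inequality gives $R^\star\ge c_0MN$ with $c_0=\frac1{16}\log(1+1/961)$.

### F. Proof of Theorem 2

The output is feasible because the MBS knows $\mathcal S$. The expected number of samples is at most $\lambda dMN$. By the Chernoff bound, reporting stops in step 4 with probability at most $2^{-6MN}$. Each reported or announced number takes $O(\Lambda+\log M)$ bits, which gives the stated cost.

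Fix SBS powers on the grid. For one SUE, let $J$ be its true interference from the SBSs. Let $J'$ be the interference computed from the unrounded sampled weights, so that $\mathbb EJ'=J$. The nondeterministic terms of $J'$ are independent and lie in $[0,1/\lambda]$. Call the SUE *bad* if $|J'-J|>\epsilon(1+J)$. By Bernstein's inequality, this has probability at most $2e^{-\lambda\epsilon^2/3}$, independently across SUEs.

There are at most $e^{\Lambda MN}$ grid allocations. The probability that one of them has at least $\epsilon MN/\Lambda$ bad SUEs is at most
$$
e^{\Lambda MN}\,2^{MN}\big(2e^{-\lambda\epsilon^2/3}\big)^{\epsilon MN/\Lambda}\le4^{-MN},
$$
provided that the constant in $\lambda$ is large. The two failure probabilities sum to at most $2^{-MN}$. Assume that neither failure occurs.

For an SUE that is not bad, and for any MBS powers, the estimated interference plus noise has relative error at most $4\epsilon$. The direct gain has absolute error at most $\epsilon$. The estimated rate of this SUE is thus within $O(\epsilon)$ of its true rate. For a bad SUE, both rates lie in $[0,\Lambda]$. The MUE rates are known exactly.

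Hence the estimated and true sum rates differ by $O(\epsilon MN)$, uniformly over the search set of step 5. Rounding the optimal SBS powers down to the grid preserves feasibility and loses at most $\epsilon$ per SUE. The output is therefore within $O(\epsilon MN)$ of $R^\star$. Rescaling $\epsilon$ completes the proof.

### G. Proof of Proposition 2

Place an independent copy of the gadget, with Bernoulli$(\theta)$ bits, on each channel. Independently for each $n$, let $v_n=0$ with probability $1/2$, and otherwise let $v_n$ be uniform on $\{1,\dots,m\}$. If $v_n\ne0$, force all bits of candidate $v_n$ on channel $n$ to one.

Fix the coins so that the protocol succeeds with probability at least $2/3$ over this distribution. With probability at least $1/2$, at least half of the $v_n$ are nonzero. By G2,
$$
\Pr\big(R\ge\tfrac12\eta sN\log2\big)\ge1/6.\tag{6}
$$

Let $\Pi$ be the transcript followed by the tags. All bits are independent given $\mathbf v=(v_n)$, so (1) gives
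$$
\sum_{n,g,v}I\big(Y_{g,v}(n);\Pi\mid\mathbf v\big)\le H(\Pi)\le3bMN .
$$
Define
$$
J_n\triangleq\sum_{g,v}I\big(Y_{g,v}(n);\Pi\mid\mathbf v_{-n},\,v_n=0\big).
$$
Since $\Pr(v_n=0)=1/2$, we obtain $\sum_nJ_n\le6bMN$.

Fix $n$ and $\mathbf v_{-n}$, and let $Q_v$ be the law of $\Pi$ when $v_n=v$. Starting from $v_n=0$, forcing the single bit $Y_{g,v}(n)$ is the same as conditioning on its being one. Also, a Bernoulli$(\theta)$ bit $Y$ satisfies
$$
\theta\,D\big(Q_0(\cdot\mid Y=1)\,\|\,Q_0\big)\le I(Y;\Pi).
$$
By G1, the groups are parties with independent inputs. Lemma 4 and (2) give
$$
h^2(Q_v,Q_0)\le\frac4\theta\sum_gI\big(Y_{g,v}(n);\Pi\big),\tag{7}
$$
where the information is computed for the fixed $\mathbf v_{-n}$ and $v_n=0$.

Let $E_n$ be the event that the tags on channel $n$ sum to more than $(k+1)M$. This event is determined by $\Pi$, and G3 gives $Q_0(E_n)\le1/M$. Apply (2) and (7), and average over $v$ and $\mathbf v_{-n}$. We obtain
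$$
\Pr(E_n\mid v_n\ne0)\le\frac2M+\frac{8J_n}{\theta m},
$$
and hence
$$
\sum_n\Pr(E_n)\le N(2/M+24\psi).\tag{8}
$$

If $E_n$ does not occur, the SUE sum rate on channel $n$ is at most $k+1$. In all cases, by G2, it is at most $4s$ plus the optimal SUE sum rate before forcing. By G3, that optimum has mean at most $k+1$. Including the MUEs,
$$
\mathbb ER\le(2k+3)N+4s\sum_n\Pr(E_n)\le CN(k+s\psi).
$$
Together with (6), this proves the first claim.

Under the conditions of the second claim, (8) gives $\Pr(E_1)<1/6$. The event in (6) therefore contains an outcome with $R\le k+2$, and so $\eta\le Ck/s$.

### H. Proof of Theorem 3

*Part 1.* Using the shared coins, put each SUE in $\mathcal U$ independently with probability $\rho=\sqrt{b/(C\ell M)}$. Report every singleton set, which takes two gains per user. Report $\mathcal U$ as well, unless this takes more than $6\rho^2M^2N$ further gains. By Markov's inequality, that exception has probability at most $1/6$. The MBS announces the best allocation given by Lemma 1. For large $C$, the total cost is at most $b$ bits per user.

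Let $Z$ be the total SUE rate at $\mathbf x^\circ$. If some SUE has rate at least $\rho Z/24$ there, its singleton suffices. Otherwise, the rate carried by $\mathcal U$ has mean $\rho Z$ and variance at most $\rho^2Z^2/24$. It is then at least $\rho Z/2$ with probability at least $5/6$. In both cases, the output has $R\ge\rho R^\star/576$ with probability at least $2/3$.

For the remaining parts we may assume that $M$ is large, by adjusting $C$. Put $k_0=\lceil6\log_2M\rceil$, so that
$$
M^{k_0}2^{-k_0(k_0-1)/2}\le M^{-3}.\tag{9}
$$

*Part 2.* Let $C\log M\le s\le\sqrt M$, and set
$$
\rho=2s/M,\qquad m=M^7,\qquad \theta=1/(8\rho^2m).
$$
Each SBS is its own group. Put each SBS in each $S_v$ independently with probability $\rho$. By the Chernoff bound, all $|S_v|$ lie in $[s,4s]$ with probability above $1/2$.

Say that $i$ *holds* $v$ if $i\in S_v$ and $Y_{i,v}=1$. Let $i$ hear $j$ unless $j\in S_v$ for some $v$ held by $i$. Then G1 and G2 hold for incoming CSI.

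For G3, first average over both the sets and the bits. Some candidate has two holders with probability at most $m(M\rho\theta)^2\le M^{-3}$. The number of candidates held by an SBS is binomial with mean $1/(8\rho)\ge\sqrt M/16$. So some SBS holds more than $1/(2\rho)$ candidates with probability at most $M^{-3}$.

Condition on who holds what, and suppose that neither event occurs. Nonholders lie in the sets $S_v$ independently, each with probability at most $\rho$. For distinct ordered pairs $(i,j)$, the events that $i$ does not hear $j$ depend on disjoint sets of these memberships. They are therefore independent, and each has probability at most $1/2$. By (9), a chain of length $k_0$ exists with probability at most $M^{-3}$.

Such a chain thus has overall probability at most $3M^{-3}$. By Markov's inequality, we can fix sets $S_v$ of the required sizes for which its probability over the bits is at most $1/M$. Lemma 5 gives G3 with $k=k_0$.

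Here $\psi=32s^2b/M$. Apply Proposition 2 with $s=\sqrt{M/b}/100$ for $N=1$, and with $s=(M/b)^{1/3}$ for general $N$. If the chosen $s$ is below $C\log M$, the claimed bound is trivial.

*Part 3.* Let $t=\lfloor(M/b)^{1/6}\rfloor$ and $s=t^2$. Choose a prime $q\in[M/(2s),M/s]$, so that $q\ge s$. Identify $sq$ of the SBSs with the points of $s$ columns of the plane $\mathbb F_q^2$. Form $t$ groups of $t$ columns each. Any remaining SBSs form one more group, and they hear and are heard by all other SBSs.

Keep each of the $q^2$ nonvertical lines independently with probability $1/2$. Any $k_0$ points with no three collinear determine $\binom{k_0}2$ distinct lines. By (9), we can fix a family $\mathcal L$ of $m\ge q^2/2$ kept lines such that no such $k_0$ points are pairwise joined by lines of $\mathcal L$. The candidates are the lines of $\mathcal L$, each of which contains $s$ SBSs. Set $\theta=1/t$.

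Two SBSs hear each other unless they lie on a line $v\in\mathcal L$ and one of the following holds:

- they belong to different groups;
- they belong to the same group $g$ and $Y_{g,v}=1$.

The gains between different groups are fixed. Hence G1 holds even under exact reciprocity, and G2 is immediate.

Hearing is now symmetric, so a chain is a set of mutually noninterfering SBSs. With probability at least $1-q^2/k_0!\ge1-1/M$, every line has fewer than $k_0$ bits equal to one. On a line $v\in\mathcal L$, a group with $Y_{g,v}=0$ contributes at most one member to a chain, and any other group contributes at most $t$. A chain therefore has at most $2k_0t$ members on each line of $\mathcal L$.

Take a maximal subset of the chain with no three collinear points. By the choice of $\mathcal L$, it has fewer than $k_0$ points. Every other member lies on a line through two of them, and that line belongs to $\mathcal L$. The chain thus has length at most
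$$
k_0+\binom{k_0}2\,2k_0t\le k_0^3t .
$$
Lemma 5 gives G3 with $k=k_0^3t$.

Finally, $\theta m\ge M^2/(8t^5)$, so $\psi\le8t^5b/M\le8/t$. Proposition 2 gives $\eta\le Ck_0^3/t$, which is the claimed bound.

## References

[1] W. Yu, G. Ginis, and J. M. Cioffi, "Distributed multiuser power control for digital subscriber lines," *IEEE J. Sel. Areas Commun.*, 2002.

[2] J. Huang, R. A. Berry, and M. L. Honig, "Distributed interference compensation for wireless networks," *IEEE J. Sel. Areas Commun.*, 2006.

[3] Q. Shi, M. Razaviyayn, Z.-Q. Luo, and C. He, "An iteratively weighted MMSE approach to distributed sum-utility maximization for a MIMO interfering broadcast channel," *IEEE Trans. Signal Process.*, 2011.

[4] J. Wang, W. Guan, Y. Huang, R. Schober, and X. You, "Distributed optimization of hierarchical small cell networks: A GNEP framework," *IEEE J. Sel. Areas Commun.*, 2017.

[5] Z.-Q. Luo and S. Zhang, "Dynamic spectrum management: Complexity and duality," *IEEE J. Sel. Topics Signal Process.*, 2008.

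[6] V. Aggarwal, A. S. Avestimehr, and A. Sabharwal, "On achieving local view capacity via maximal independent graph scheduling," *IEEE Trans. Inf. Theory*, 2011.

[7] N. Nisan and I. Segal, "The communication requirements of efficient allocations and supporting prices," *J. Econ. Theory*, 2006.

[8] M. M. Halldórsson, X. Sun, M. Szegedy, and C. Wang, "Streaming and communication complexity of clique approximation," in *Proc. ICALP*, 2012.

[9] A. Diddapur, "Deterministic streaming lower bounds for approximate maximum clique and maximum independent set," arXiv:2609.18635, 2026.

[10] Y. Efron, O. Grossman, and S. Khoury, "Beyond Alice and Bob: Improved inapproximability for maximum independent set in CONGEST," in *Proc. PODC*, 2020.

[11] G. Cormode, J. Dark, and C. Konrad, "Independent sets in vertex-arrival streams," in *Proc. ICALP*, 2019.

[12] S. Garg, J. Hastings, C. Pabbaraju, and V. Sharan, "A unified approach to memory-sample tradeoffs for detecting planted structures," arXiv:2603.00770, 2026.

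[13] Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar, "An information statistics approach to data stream and communication complexity," *J. Comput. Syst. Sci.*, 2004.

[14] T. S. Jayram, "Hellinger strikes back: A note on the multi-party information complexity of AND," in *Proc. APPROX-RANDOM*, 2009.

[15] A. A. Benczúr and D. R. Karger, "Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time," in *Proc. STOC*, 1996.

[16] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, 1986.

[17] F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, "Some intersection theorems for ordered sets and graphs," *J. Combin. Theory Ser. A*, 1986.

[18] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed. Wiley, 2016.
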